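\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tp}{\mathsf{T}}

\begin{document}
\title[Optimal concentration by a rank-one perturbation]{\textbf{Optimal
Paley--Wiener concentration by a rank-one perturbation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $PW(\Omega)$ be the space of square integrable functions with spectrum in
a bounded interval $\Omega$. Abreu and Speckbacher proved the conjecture of
Donoho and Stark that, among sets of a given finite measure, intervals can hold
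the largest share of the energy of such a function. We give a short and direct
proof of this theorem.

There are two ingredients. First, the left and right endpoints of a finite
union of intervals $E$ are the eigenvalues of two symmetric matrices $A$ and
$A+|E|vv^{\tp}$. Second, for $f\in PW(\Omega)$, the coordinates of
$y\mapsto f(A+yvv^{\tp})v$ are again in $PW(\Omega)$. Together they have no
more energy than $f$, and their energy on $[0,|E|]$ equals that of $f$ on $E$.
\end{abstract}

\maketitle

\section{The concentration problem in the Paley--Wiener space}

Throughout, the Fourier transform is normalized by
\[
\widehat f(\xi)=\int_{\R}f(x)e^{-2\pi ix\xi}\,dx .
\]
The Paley--Wiener space of a bounded interval $\Omega$ is
\[
PW(\Omega)=\{f\in L^2(\R):\supp\widehat f\subset\overline{\Omega}\},
\]
and a measurable set $E\subset\R$ has the concentration constant
\[
\mathfrak C_\Omega(E)=\sup_{0\neq f\in PW(\Omega)}
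\frac{\int_E|f(x)|^2\,dx}{\int_{\R}|f(x)|^2\,dx}.
\]
If $P_\Omega$ denotes the orthogonal projection onto $PW(\Omega)$ and $M_E$
denotes multiplication by $\mathbf 1_E$, then
\begin{equation}\label{eq:operator}
\mathfrak C_\Omega(E)=\|M_EP_\Omega\|^2=\|P_\Omega M_E\|^2 .
\end{equation}
Our purpose is to give a simple proof of the following result
\cite[Theorem 1.1]{AS}.

\begin{theorem}[Abreu--Speckbacher]\label{thm:main}
Suppose that $\Omega$ is a bounded interval with $|\Omega|>0$, that
$E\subset\R$ is a measurable set with $0<|E|<\infty$, and that $I$ is an
interval of length $|E|$. Then
\[
\mathfrak C_\Omega(E)\leq\mathfrak C_\Omega(I),
\qquad\text{that is,}\qquad
\|P_\Omega M_E\|\leq\|P_\Omega M_I\| .
\]
\end{theorem}

Donoho and Stark conjectured this in \cite{DS89} and proved it for
$|\Omega||E|\leq0.8$ in \cite{DS93}. Baeza-Guasch later reached
$|\Omega||E|\leq1$; see \cite[Section 1]{AS}. The corresponding problem in the
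Fock space was solved by Nicola and Tilli \cite{NT}, whose method rests on the
isoperimetric inequality. In the Paley--Wiener space, the existence of optimal
sets was also shown by Nicola, Riccardi and Tilli \cite{NRT}, and a stability
estimate is due to Zelent \cite{Zelent}.

Abreu and Speckbacher first solve the problem for polynomials on the circle.
They select an extremal polynomial with all its zeros on the circle, and group
these zeros according to the components of a sublevel set. A Hessian
computation for the translations of these groups shows that there is only one
component. A limit of expanding circles then gives Theorem~\ref{thm:main}.
Gorbachev and Tikhonov \cite{GT} shortened the Hessian computation considerably
by moving a single component together with its zeros, and extended the circle
theorem to $L^p$. Areshidze \cite{Areshidze} uses the same variation in $L^1$.
According to \cite[Section 1.1]{GT}, it was also found independently by Abreu
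and Speckbacher, in a revision of \cite{AS} which treats a class of de Branges
spaces. We have not seen that revision, and refer to the version of July 2026.

The proof given here is not variational. It needs no extremizer, no information
about zeros or level sets, no Fej\'er--Riesz factorization and no passage
through the circle. Given any $f\in PW(\Omega)$ and any finite union of
intervals $E$, we write down finitely many functions in $PW(\Omega)$, one of
which is at least as concentrated on $[0,|E|]$ as $f$ is on $E$. The tools are
elementary linear algebra and the Paley--Wiener theorem. Unlike the method of
\cite{GT}, the argument is tied to the exponent $2$. The complete proof is in
Sections~\ref{sec:transfer} and~\ref{sec:proof}. Section~\ref{sec:complements},
which is not needed for Theorem~\ref{thm:main}, treats the case of equality and
the circle.

\medskip
\textbf{Origins of the proof and the use of AI}

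The two lemmas below are classical, and their short proofs are included.
Lemma~\ref{lem:endpoints} is the converse of the interlacing theorem for
rank-one perturbations \cite[Section 4.3]{HJ}. It says that $\mathbf 1_E$ is a
spectral shift function in the sense of Krein \cite{Krein}.
Lemma~\ref{lem:averaging} is the matrix case of the spectral averaging formula
of Javrjan \cite{Javrjan} and Birman and Solomyak \cite{BS}; see also
\cite{Simon}. Behind both lies the measure-preserving substitution of Boole
\cite{Boole}. A related computation of Stein and Weiss \cite{SW} shows that the
distribution of the Hilbert transform of $\mathbf 1_E$ depends only on $|E|$.
What appears to be new is the observation that $f\mapsto f(A+yvv^{\tp})v$
preserves the frequency band, so that these facts imply
Theorem~\ref{thm:main}. The proof was found, and this text written, by an AI
language model.

\section{Transfer from a union of intervals to a single interval}
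\label{sec:transfer}

\subsection{The transfer theorem}

In this section $\Omega=[-B,B]$ with $B>0$, and
\begin{equation}\label{eq:E}
E=\bigcup_{j=1}^n(a_j,b_j),\qquad a_1<b_1<a_2<\dots<a_n<b_n,\qquad s=|E| .
\end{equation}

\begin{theorem}[Transfer to an interval]\label{thm:transfer}
For every $f\in PW(\Omega)$ there are $f_1,\dots,f_n\in PW(\Omega)$ such that
\begin{equation}\label{eq:transfer}
\sum_{j=1}^n\int_0^s|f_j|^2=\int_E|f|^2
\qquad\text{and}\qquad
\sum_{j=1}^n\int_{\R}|f_j|^2\leq\int_{\R}|f|^2 .
\end{equation}
\end{theorem}

Membership in $PW(\Omega)$ will be checked by the classical criterion
\cite[Theorem 19.3]{Rudin}.

\begin{theorem}[Paley--Wiener]\label{thm:PW}
If $h$ is entire, square integrable on $\R$, and
$|h(z)|\leq Ce^{2\pi B|z|}$ for some constant $C$ and all $z\in\C$, then
$h\in PW([-B,B])$.
\end{theorem}

For vectors and matrices, $\|\cdot\|$ denotes the Euclidean norm and the
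associated operator norm. An entire function is applied to a square matrix
through its power series.

\subsection{The endpoints as eigenvalues}

\begin{lemma}[Rank-one lemma]\label{lem:endpoints}
Let $A=\diag(a_1,\dots,a_n)$. There is a unit vector $v\in\R^n$, with positive
entries, such that $A+svv^{\tp}$ has the eigenvalues $b_1,\dots,b_n$.
\end{lemma}

\begin{proof}
Expand in partial fractions:
\begin{equation}\label{eq:fractions}
\prod_{k=1}^n\frac{z-b_k}{z-a_k}=1-\sum_{j=1}^n\frac{c_j}{z-a_j},
\qquad
c_j=(b_j-a_j)\prod_{k\neq j}\frac{a_j-b_k}{a_j-a_k}.
\end{equation}
Each $c_j$ is positive, because $a_j\notin[a_k,b_k]$ for $k\neq j$. Comparing
the coefficients of $1/z$ at infinity gives $\sum_jc_j=s$. Hence
$v_j=\sqrt{c_j/s}$ defines a unit vector. Put $r=(b_k-A)^{-1}v\neq0$. At
$z=b_k$, identity \eqref{eq:fractions} reads $sv^{\tp}r=1$, and so
$(A+svv^{\tp})r=Ar+v=b_kr$.
\end{proof}

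With this vector $v$, set
\[
A_z=A+zvv^{\tp},\qquad z\in\C .
\]
For real $y$, let $\lambda_1(y)\leq\dots\leq\lambda_n(y)$ be the eigenvalues of
the real symmetric matrix $A_y$. Thus $\lambda_j(0)=a_j$ and
$\lambda_j(s)=b_j$. If $\alpha<\beta$, the quadratic form of $A_\beta$
dominates that of $A_\alpha$, and the two agree on the hyperplane $v^\perp$.
The min--max principle therefore gives the usual interlacing inequalities
\cite[Section 4.3]{HJ}
\begin{equation}\label{eq:interlacing}
\lambda_1(\alpha)\leq\lambda_1(\beta)\leq\lambda_2(\alpha)\leq\lambda_2(\beta)
\leq\dots\leq\lambda_n(\alpha)\leq\lambda_n(\beta).
\end{equation}

\subsection{Differentiating a trace}

\begin{lemma}[Spectral averaging]\label{lem:averaging}
For every entire function $f$ and all real $\alpha<\beta$,
\begin{equation}\label{eq:averaging}
\int_\alpha^\beta\|f(A_y)v\|^2\,dy
=\sum_{j=1}^n\int_{\lambda_j(\alpha)}^{\lambda_j(\beta)}|f(x)|^2\,dx .
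\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be an entire function with $G'(z)=\overline{f(\bar z)}f(z)$. For
$k\geq1$, the product rule and the cyclicity of the trace give
\[
\frac{d}{dy}\tr A_y^k=k\tr\bigl(A_y^{k-1}vv^{\tp}\bigr)=k\,v^{\tp}A_y^{k-1}v .
\]
Multiply by the Taylor coefficients of $G$ and sum over $k$; the series
converge locally uniformly in $y$. Since $A_y$ is Hermitian for real $y$, we get
\[
\frac{d}{dy}\tr G(A_y)=v^{\tp}G'(A_y)v=v^{\tp}f(A_y)^*f(A_y)v=\|f(A_y)v\|^2 .
\]
Now integrate over $[\alpha,\beta]$, using that
$\tr G(A_y)=\sum_jG(\lambda_j(y))$ and that $G'=|f|^2$ on $\R$.
\end{proof}

\subsection{Conclusion of the transfer theorem}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Extend $f$ to the entire function
$f(z)=\int_{-B}^B\widehat f(\xi)e^{2\pi i\xi z}\,d\xi$, and define entire
functions $f_1,\dots,f_n$ by
\begin{equation}\label{eq:fj}
\bigl(f_1(z),\dots,f_n(z)\bigr)^{\tp}=f(A_z)v
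=\int_{-B}^B\widehat f(\xi)\,e^{2\pi i\xi A_z}v\,d\xi .
\end{equation}
The identity in \eqref{eq:transfer} is \eqref{eq:averaging} with $\alpha=0$ and
$\beta=s$. For any $\alpha<\beta$, the intervals on the right of
\eqref{eq:averaging} do not overlap, by \eqref{eq:interlacing}, so the sum is at
most $\int_{\R}|f|^2$. Letting $\alpha\to-\infty$ and $\beta\to\infty$ gives
the inequality in \eqref{eq:transfer}. In particular, $f_j\in L^2(\R)$.
Finally, $\|A_z\|\leq\|A\|+|z|$ because $v$ is a unit vector. Since
$\|e^X\|\leq e^{\|X\|}$ for every matrix $X$, formula \eqref{eq:fj} yields
\[
|f_j(z)|\leq\|\widehat f\,\|_{L^1}\,e^{2\pi B\|A\|}\,e^{2\pi B|z|}.
\]
By Theorem~\ref{thm:PW}, $f_j\in PW(\Omega)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\textit{Step 1.} Put $s=|E|$ and $\Lambda=\mathfrak C_\Omega(I)$. Concentration
constants do not change when the frequency interval or the time set is
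translated, so we take $\Omega=[-B,B]$ and $I=[0,s]$. Fix $f\in PW(\Omega)$.
Suppose first that $E$ is a finite union of bounded intervals. Up to finitely
many points it has the form \eqref{eq:E}. Theorem~\ref{thm:transfer} and the
definition of $\Lambda$ give
\begin{equation}\label{eq:chain}
\int_E|f|^2=\sum_{j=1}^n\int_0^s|f_j|^2
\leq\Lambda\sum_{j=1}^n\int_{\R}|f_j|^2\leq\Lambda\int_{\R}|f|^2 .
\end{equation}

\textit{Step 2.} Now let $E$ be any set of measure $s$, and let
$\varepsilon>0$. Choose a finite union of bounded intervals $E'$ with
$|E\triangle E'|<\varepsilon$. After adding an interval to $E'$, or
intersecting $E'$ with a half-line, we have $|E'|=s$ and
$|E\triangle E'|<2\varepsilon$. The function $f$ is bounded on $\R$, and Step 1
applies to $E'$. Hence
\[
\int_E|f|^2\leq\int_{E'}|f|^2+2\varepsilon\|f\|_{L^\infty}^2
\leq\Lambda\int_{\R}|f|^2+2\varepsilon\|f\|_{L^\infty}^2 .
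\]
Letting $\varepsilon\to0$ shows that $\mathfrak C_\Omega(E)\leq\Lambda$. The
inequality for the operator norms follows from \eqref{eq:operator}. \qed

\section{Extremal sets and the problem on the circle}\label{sec:complements}

\subsection{The case of equality}

Formula \eqref{eq:fj} also identifies the extremal sets. The following fact is
stated in \cite[Section 1.1]{Zelent}, where its proof is omitted. Its analogue
on the circle is proved in \cite{GT}.

\begin{proposition}[Extremal sets]
If equality holds in Theorem~\ref{thm:main}, then $E$ is an interval up to a
null set.
\end{proposition}

\begin{proof}
Keep the notation of Section~\ref{sec:proof}. The operator $M_EP_\Omega$ is
Hilbert--Schmidt, so some $0\neq f\in PW(\Omega)$ satisfies
$\int_E|f|^2=\Lambda\int_{\R}|f|^2$. On $\R$, the function $|f|^2$ is real
analytic and tends to zero at infinity. Its zeros are therefore isolated, and
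its other level sets are finite. Hence, for some $\tau>0$, the set
$E^*=\{|f|^2>\tau\}$ has measure $s$, and it is a finite union of bounded
intervals. By Theorem~\ref{thm:main},
\[
0\geq\int_{E^*}|f|^2-\int_E|f|^2=\int_{E\triangle E^*}\bigl||f|^2-\tau\bigr| .
\]
So $|E\triangle E^*|=0$, and we may assume that $E$ has the form \eqref{eq:E}.

Equality in \eqref{eq:chain} forces
$\int_0^s|f_j|^2=\Lambda\int_{\R}|f_j|^2$ for every $j$. By a theorem of
Slepian and Pollak \cite{SP}, the functions in $PW(\Omega)$ with this property
are the multiples of a single function $\psi\neq0$. Thus
$f(A_w)v=\psi(w)u$ for all $w\in\C$, with a fixed vector $0\neq u\in\C^n$. Put
\[
r(z)=(z-A)^{-1}v,\qquad m(z)=r(z)^{\tp}v=\sum_{j=1}^n\frac{v_j^2}{z-a_j}.
\]
For $w=1/m(z)$ we have $r(z)^{\tp}A_w=r(z)^{\tp}A+v^{\tp}=z\,r(z)^{\tp}$.
Multiplying $f(A_w)v=\psi(w)u$ on the left by $r(z)^{\tp}$, we obtain
\[
f(z)\,m(z)=\psi\Bigl(\frac1{m(z)}\Bigr)\sum_{j=1}^n\frac{u_jv_j}{z-a_j}
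\]
away from the zeros and poles of $m$. The last sum is a nonzero rational
function, so $\psi(1/m)$ is meromorphic in $\C$. If $n\geq2$, then $m$ has a
zero in $(a_1,a_2)$, which is simple because $m'<0$ there. Then $1/m$ maps a
neighborhood of this zero conformally onto a neighborhood of $\infty$, and
$\psi$ has at most a pole at $\infty$. This makes $\psi$ a nonzero polynomial
in $L^2(\R)$, which is impossible. Hence $n=1$.
\end{proof}

\subsection{Analytic polynomials on the circle}

The circle theorem \cite[Theorem 2.1]{AS} was not used above, but it also has a
short proof. It is a subordination argument of a classical kind; compare
\cite{Rogosinski}. For a measurable set
$E\subset\mathbb T=\R/2\pi\mathbb Z$, write
\[
\gamma_k(E)=\frac1{2\pi}\int_Ee^{-ikt}\,dt,\qquad
T_E^{(N)}=\bigl(\gamma_{j-k}(E)\bigr)_{j,k=0}^N .
\]
The largest eigenvalue of $T_E^{(N)}$ is the maximum of
$\int_E|p|^2/\int_{\mathbb T}|p|^2$ over the nonzero functions
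$p(t)=\sum_{k=0}^Np_ke^{ikt}$. We use the Carath\'eodory--Toeplitz theorem
\cite[Chapter 5]{Akhiezer}: a Hermitian Toeplitz matrix $(c_{j-k})_{j,k=0}^N$
is positive semidefinite if and only if there is a holomorphic function $\Phi$
on the unit disk $\mathbb D$ with $\operatorname{Re}\Phi\geq0$ and
$\Phi(z)=c_0+2\sum_{k=1}^Nc_kz^k+O(z^{N+1})$.

\begin{theorem}[Abreu--Speckbacher]
If $I\subset\mathbb T$ is an arc with $|I|=|E|$, then
$\lambda_{\max}(T_E^{(N)})\leq\lambda_{\max}(T_I^{(N)})$ for all $N\geq0$.
\end{theorem}

\begin{proof}
We may assume that $0<|E|<2\pi$. The real part of
\[
H_E(z)=\gamma_0(E)+2\sum_{k\geq1}\gamma_k(E)z^k
\]
is the Poisson integral of $\mathbf 1_E$, so $H_E$ maps $\mathbb D$ into the
strip $0<\operatorname{Re}w<1$. For $I=(\alpha,\beta)$, summing the series gives
\[
e^{\pi iH_I(z)}=e^{i(\beta-\alpha)/2}\,\frac{1-ze^{-i\beta}}{1-ze^{-i\alpha}},
\]
which is a M\"obius map of $\mathbb D$ onto the upper half-plane. Thus $H_I$
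maps $\mathbb D$ conformally onto the strip. Since $H_E(0)=H_I(0)$, the
holomorphic map $\varphi=H_I^{-1}\circ H_E:\mathbb D\to\mathbb D$ vanishes at
$0$.

Let $\lambda=\lambda_{\max}(T_I^{(N)})$. As $\lambda-T_I^{(N)}$ is positive
semidefinite, there is a holomorphic $\Phi$ on $\mathbb D$ with
$\operatorname{Re}\Phi\geq0$ and $\Phi=\lambda-H_I+O(z^{N+1})$. Then
$\Phi\circ\varphi=\lambda-H_E+O(z^{N+1})$ also has nonnegative real part.
Hence $\lambda-T_E^{(N)}$ is positive semidefinite.
\end{proof}

\end{document}
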